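\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\Wi}{\mathbf{W}^{1,\infty}}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\nabla\!\cdot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\TV}{TV}

\begin{document}

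\title{The Sharp Uniqueness Threshold\\ for Nonlocal Models of Crowd Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Nonlocal conservation laws with nonlinear mobility, coupled with ODEs, are known to be well posed for data of bounded variation. We determine how far this assumption can be relaxed. Let $\sigma$ be the $\Lp1$ modulus of continuity of the initial density. The entropy solution is unique if $\int_0 dr/\sigma(r)=\infty$. For Lipschitz convolution kernels, $\int_0 dr/\sqrt{r\sigma(r)}=\infty$ suffices. In every dimension $d\ge2$ both conditions are optimal: for each modulus that violates them, a scalar equation with smooth coefficients has a continuum of entropy solutions with the same datum. For $d=1$, convolution models are well posed for all data.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35A02, 90B20.
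\end{abstract}

\section{Introduction}

We study $n$ populations, with densities $\rho=(\rho^1,\dots,\rho^n)$, that interact with one another and with finitely many agents, whose state is $p\in\R^m$:
\begin{equation}\label{eq:1}
\left\{\begin{array}{l}
\partial_t\rho^i+\dv\Big[q^i(\rho^i)\,v^i\big(t,x,\A^i(\rho(t))(x),p\big)\Big]=0,\\[6pt]
\dot p=F\big(t,p,\B(\rho(t))(p)\big).
\end{array}\right.
\end{equation}
Here $t\ge0$ and $x\in\R^d$. The mobility $q^i$ vanishes at vacuum and at the maximal density $R$. The operators $\A^i$ and $\B$ are nonlocal, typically convolutions.

Borsche, Colombo, Garavello and Meurer \cite[Theorem 2.2]{BCGM} proved that \eqref{eq:1} is well posed for initial densities in $\Lp1\cap\BV$, when $q^i$ and $v^i$ are $\Ck2$ and $\A^i$ takes values in $\Ck2\cap\mathbf W^{2,1}$. Later results allow rougher interactions but keep the assumption on the data. For the scalar equation with velocity $K*\rho$, Chodron de Courcel \cite{CdC} treats $K\in\Lp\infty\cap\BV$ in any dimension, locally in time and for mobilities that need not saturate. Perugini and Radici \cite{PR} treat Lipschitz mobilities and bounded Lipschitz gradient kernels in the plane. These uniqueness proofs, like the one dimensional ones in \cite{BBKT,CGR,DFR}, use the total variation of one of the two solutions.

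The natural state space is, however, the whole of $\X=\Lp1(\R^d;[0,R]^n)$. For a prescribed smooth velocity, Kru\v zkov's theory \cite{Kr} needs no regularity of the datum. Nor does the nonlocal theory with linear mobility \cite{CCS,CLM}. With nonlinear mobility, existence without $\BV$ bounds is known in related settings \cite{BJ,PD}. One would thus expect \eqref{eq:1} to be well posed on $\X$, at least for smooth kernels.

We show that this is false for $d\ge2$, and we find the exact threshold. It is an Osgood condition on the $\Lp1$ modulus of continuity $\sigma$ of the datum. The condition is of first order for general operators $\A^i$, and of second order for convolutions with Lipschitz kernels. For $\sigma(r)=r|\ln r|^\beta$ near $0$, uniqueness holds precisely when $\beta\le1$ in the first case and $\beta\le2$ in the second. The data that satisfy these conditions form a dense $G_\delta$ subset of $\X$. Our assumptions on the coefficients cover the kernels of both \cite{CdC} and \cite{PR}, while unbounded kernels are not considered. For $d=1$ and convolution operators, the expected statement is true.

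Section~\ref{sec:EX} presents three equations for which uniqueness fails. One is the aggregation equation with saturation. Another is the model in \cite{BCGM} of a group that follows a guide. In all three the mechanism is the same. A saturated crowd is at rest in a set with infinitely many thin spikes, aligned with the velocity. A sideways displacement $\tau$ of the flow lines produces intermediate densities on a set of measure about $\sigma(\tau)$. This part of the crowd can move, and so it shifts the barycenter, which in turn tilts the velocity further. The resulting law $\ddot\tau\approx\sigma(\tau)$ has nonzero solutions starting from rest exactly when $\int_0dr/\sqrt{r\sigma(r)}<\infty$.

Several ingredients come from the literature. Our basic estimate is a doubling of variables \cite{Kr} at a finite scale, as in Kuznetsov \cite{Ku} and Bouchut and Perthame \cite{BP}. A second order gain in the Osgood condition is known for the Vlasov--Poisson system \cite{CISS,Mi}. Passing to the primitive in one dimension is classical; see \cite{CGV} for a nonlocal instance. That star shaped sets are equilibria for a quadratic potential is proved in \cite{PR}. To our knowledge, uniqueness beyond $\BV$ in several dimensions, the counterexamples and the thresholds are new.

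Section~\ref{sec:AR} contains the assumptions and the theorems, Section~\ref{sec:EX} the examples, and Section~\ref{sec:TD} the proofs.

\section{Analytical Results}\label{sec:AR}

We write $\R^+=[0,+\infty[$, $\nm{\cdot}_s=\nm{\cdot}_{\Lp s}$ and $\T_hf=f(\cdot+h)$. The modulus of continuity of $f\in\Lp1$ is
\[
\sigma_f(r)=r+\sup_{|h|\le r}\nm{\T_hf-f}_1 .
\]
We also use the norm of $\Lp1+\Lp\infty$ and the dual Lipschitz norm,
\[
\nm f_\flat=\inf_{f=f_1+f_2}\big(\nm{f_1}_1+\nm{f_2}_\infty\big),\qquad
\nm f_*=\sup\Big\{\int f\varphi:\ \nm\varphi_\infty+\nm{\nabla\varphi}_\infty\le1\Big\}.
\]
For densities with $n$ components, norms are summed over the components. Our assumptions are the following, for $i=1,\dots,n$.
\begin{description}
\item[(q)] $q^i\colon[0,R]\to\R$ is Lipschitz and $q^i(0)=q^i(R)=0$.
\item[(v)] $v^i\colon\R^+\times\R^d\times\R^N\times\R^m\to\R^d$ is measurable in $t$ and $\Ck1$ in $(x,A)$. For each $T>0$ and each compact $K\subset\R^N\times\R^m$, the maps $v^i$, $\nabla_x\cdot v^i$ and $\nabla_Av^i$ are bounded on $[0,T]\times\R^d\times K$ and Lipschitz there in $(x,A,p)$, uniformly in $t$.
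\item[(F)] $F\colon\R^+\times\R^m\times\R^\ell\to\R^m$ is measurable in $t$. For each compact $K\subset\R^m$ it is Lipschitz in $(p,b)\in K\times\R^\ell$, uniformly in $t$. Moreover $|F(t,p,b)|\le C_F(t)(1+|p|+|b|)$ with $C_F\in\Lp1_{loc}(\R^+)$.
\item[(A)] $\A^i$ maps $\X$ to $\Wi(\R^d;\R^N)$. For each $M$ there is $L$ such that, if $\nm\rho_1,\nm{\tilde\rho}_1\le M$,
\begin{gather*}
\nm{\A^i(\rho)}_{\Wi}\le L,\qquad \nm{\T_h\nabla\A^i(\rho)-\nabla\A^i(\rho)}_\flat\le L\,\sigma_\rho(|h|),\\
\nm{\A^i(\rho)-\A^i(\tilde\rho)}_\infty+\nm{\nabla\A^i(\rho)-\nabla\A^i(\tilde\rho)}_\flat\le L\nm{\rho-\tilde\rho}_1 .
\end{gather*}
\item[(B)] $\B$ maps $\X$ to $\Wi(\R^m;\R^\ell)$. With the same quantifiers, $\nm{\B(\rho)}_{\Wi}\le L$ and $\nm{\B(\rho)-\B(\tilde\rho)}_\infty\le L\nm{\rho-\tilde\rho}_1$.
\end{description}
The second order result needs one more condition.
\begin{description}
\item[(A$_2$)] With the same quantifiers, $\nm{\A^i(\rho)-\A^i(\tilde\rho)}_\infty\le L\nm{\rho-\tilde\rho}_*$.
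\end{description}

The first five conditions follow from their counterparts in \cite{BCGM}, together with a bound on $\nabla_xv^i$ that is used there in the estimate of $\kappa_o$. We require no decay of $v^i$ in $x$.

Consider $\A^i(\rho)=K*\rho$ with $K=K_1+K_2$, where $K_1$ is bounded with finite total variation and $K_2\in\Wi$. Then \textbf{(A)} holds, because
\[
\nm{\nabla(K*\rho)}_\infty\le nR\TV(K_1)+M\Lip K_2,\qquad \nm{\nabla(K*f)}_\flat\le(\TV(K_1)+\Lip K_2)\nm f_1 .
\]
If $K_1=0$, then \textbf{(A$_2$)} holds too. Since $N$ is arbitrary, smooth functions of several convolutions can be absorbed in $v^i$.

\begin{definition}\label{def:sol}
A \emph{Kru\v zkov solution} on $[0,T]$ to
\begin{equation}\label{eq:frozen}
\partial_tu+\dv\big(q(u)V(t,x)\big)=0,\qquad V\in\Lp\infty\big([0,T];\Wi(\R^d;\R^d)\big),
\end{equation}
is a map $u\in\Ck0([0,T];\Lp1(\R^d;[0,R]))$ such that
\begin{equation}\label{eq:kr}
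\iint|u-k|\,\partial_t\varphi+\sgn(u-k)\Big[\big(q(u)-q(k)\big)V\cdot\nabla\varphi-q(k)\,\varphi\,\dv V\Big]\,dx\,dt\ge0
\end{equation}
for all $k\in[0,R]$ and all $\varphi\in\Ck1_c(]0,T[\times\R^d;\R^+)$. A pair $(\rho,p)$ \emph{solves} \eqref{eq:1} if each $\rho^i$ is a Kru\v zkov solution with $q=q^i$ and $V=v^i(t,x,\A^i(\rho(t))(x),p(t))$, and $p$ is a Carath\'eodory solution to the ODE.
\end{definition}

For a function $\sigma$, set $\sigma^{[1]}(r)=\sigma(r)$ and $\sigma^{[2]}(r)=\sqrt{r\sigma(r)}$. Define
\[
\D_\alpha=\Big\{\rho\in\X:\ \int_0^1\frac{dr}{\sigma_\rho^{[\alpha]}(r)}=+\infty\Big\},\qquad\alpha=1,2 .
\]
Then $\X\cap\BV\subset\D_1\subset\D_2$. Below, $C$ denotes constants that depend only on $d$, $n$, $R$, $T$, the constants in the assumptions, and upper bounds on the masses and on the initial states of the agents.

\begin{theorem}\label{thm:main}
Assume \textbf{(q)}, \textbf{(v)}, \textbf{(F)}, \textbf{(A)} and \textbf{(B)}. Let $\alpha=1$, or let $\alpha=2$ if \textbf{(A$_2$)} also holds.
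\begin{enumerate}
\item Every datum $(\rho_o,p_o)\in\X\times\R^m$ admits a solution on $\R^+$. Every solution conserves the masses and satisfies $\sigma_{\rho(t)}\le C\sigma_{\rho_o}$ for $t\in[0,T]$. Any sequence of solutions with convergent data has a subsequence that converges in $\Lp1\times\R^m$, locally uniformly in time, to a solution.
\item If $\rho_o\in\D_\alpha$, the solution is unique and $\rho(t)\in\D_\alpha$ for all $t$. Thus \eqref{eq:1} generates a process on $\D_\alpha\times\R^m$. The set $\D_\alpha$ is a dense $G_\delta$ in $\X$.
\item Let $(\rho,p)$ be a solution, and let $(\tilde\rho,\tilde p)$ be a solution with coefficients $\tilde q,\tilde v,\tilde F$ satisfying the same assumptions and with datum $(\tilde\rho_o,\tilde p_o)\in\X\times\R^m$. Let $\gamma>0$ satisfy
\[
\gamma\ge\nm{\rho_o-\tilde\rho_o}_1+|p_o-\tilde p_o|+\Lip(q-\tilde q)+\nm{v-\tilde v}_{\Wi}+\|F-\tilde F\|_\infty ,
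\]
where the derivatives of $v-\tilde v$ are taken in $(x,A)$. Then, for $t\in[0,T]$,
\[
\nm{\rho(t)-\tilde\rho(t)}_1+|p(t)-\tilde p(t)|\le C\sigma_{\rho_o}(y_\gamma),\qquad\text{where}\quad\int_\gamma^{y_\gamma}\frac{dr}{\sigma_{\rho_o}^{[\alpha]}(r)}=C .
\]
If $\rho_o\in\D_\alpha$, then $y_\gamma\to0$ as $\gamma\to0$.
\item If in addition $\rho_o\in\BV$, then, with $C$ depending also on $\TV(\rho_o)$,
\[
\nm{\rho(t)-\tilde\rho(t)}_1\le\nm{\rho_o-\tilde\rho_o}_1+C\sqrt t\,\gamma,\qquad|p(t)-\tilde p(t)|\le|p_o-\tilde p_o|+Ct\gamma .
\]
\end{enumerate}
\end{theorem}

For $\BV$ data this recovers \cite[Theorem 2.2]{BCGM}. We next show that the sets $\D_\alpha$ are optimal. A \emph{modulus} is a continuous concave function $\sigma\colon\R^+\to\R^+$ with $\sigma(0)=0$ and $\sigma(r)\ge r$. Each $\sigma_\rho$ is subadditive, and hence within a factor $2$ of a modulus.

\begin{definition}
Let $\sigma$ be a modulus. A scalar autonomous equation of the form \eqref{eq:1}, with $R=1$ and no agents, \emph{branches at $\sigma$} if there is a bounded set $E$ with $\sigma_{\chi_E}\le\mathrm{const}\cdot\sigma$ such that:
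\begin{enumerate}
\item $\chi_E$ is a stationary solution;
\item there is a solution $\rho$ with $\rho(0)=\chi_E$ and $\rho(t)\ne\chi_E$ for all small $t>0$;
\item both are limits in $\Lp1$, locally uniformly in time, of solutions with $\BV$ data.
\end{enumerate}
\end{definition}

In this case the maps $t\mapsto\rho((t-s)^+)$, $s\ge0$, form a continuum of solutions with datum $\chi_E$. Moreover, the process defined on $\BV$ has no extension that is continuous in $\Lp1$ at $\chi_E$.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$ and $\alpha\in\{1,2\}$. There is a scalar equation with $q(\rho)=\rho(1-\rho)$ and $\Ck\infty_c$ kernels that satisfies \textbf{(v)}, \textbf{(A)} and, if $\alpha=2$, \textbf{(A$_2$)}, and that branches at every modulus $\sigma$ with $\int_0^1dr/\sigma^{[\alpha]}(r)<+\infty$.
\end{theorem}

The two theorems together give the following criterion.

\begin{corollary}
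Let $d\ge2$, $\alpha\in\{1,2\}$, and let $\sigma$ be a modulus. Uniqueness holds for all systems admitted in Theorem~\ref{thm:main} for this $\alpha$, and all data with $\sigma_{\rho_o}=O(\sigma)$, if and only if $\int_0^1dr/\sigma^{[\alpha]}(r)=+\infty$.
\end{corollary}

Taking $\sigma(r)=r|\ln r|^3$ near $0$, we see that uniqueness can fail for a smooth convolution kernel and a datum that lies in $\mathbf W^{s,1}$ for every $s<1$.

For convolution models the restriction $d\ge2$ is necessary. When $d=1$, put $\nm f_\sharp=\sup_x|\int_{-\infty}^xf|$. Integration by parts gives $\nm{K*f}_\infty\le(\nm K_\infty+\TV(K))\nm f_\sharp$. Hence the next theorem applies to all convolution kernels of finite total variation.

\begin{theorem}\label{thm:1d}
Let $d=1$. Assume \textbf{(q)}, \textbf{(v)}, \textbf{(F)}, \textbf{(A)}, \textbf{(B)} and, with the quantifiers of \textbf{(A)},
\[
\nm{\A^i(\rho)-\A^i(\tilde\rho)}_\infty+\nm{\B(\rho)-\B(\tilde\rho)}_\infty\le L\nm{\rho-\tilde\rho}_\sharp .
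\]
Then every datum in $\X\times\R^m$ has a unique solution, which depends continuously on the datum in $\Lp1\times\R^m$. Any two solutions satisfy, for $t\in[0,T]$,
\[
\nm{\rho(t)-\tilde\rho(t)}_\sharp+|p(t)-\tilde p(t)|\le C\big(\nm{\rho_o-\tilde\rho_o}_\sharp+|p_o-\tilde p_o|\big).
\]
\end{theorem}

\section{Examples of Non Uniqueness}\label{sec:EX}

In this section $d\ge2$, $n=1$, $R=1$ and $q(\rho)=\rho(1-\rho)$. Let $\Omega=\{|x|<d+5\}$. For $\kappa>0$, fix a radial $\eta_\kappa\in\Ck\infty_c(\R^d;\R^+)$ equal to $\mathrm{const}-\kappa|x|^2/2$ on $2\Omega$. If $\rho$ is supported in $\Omega$, then
\begin{equation}\label{eq:quad}
\nabla(\eta_\kappa*\rho)(x)=\kappa\int(y-x)\rho(y)\,dy\qquad\text{for }x\in\Omega .
\end{equation}
The propositions below contain Theorem~\ref{thm:sharp} and are proved in Section~\ref{sec:TD}.

\subsection{A Crowd That Gathers}

Individuals who move toward higher perceived densities are described by
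\begin{equation}\label{eq:ex1}
\partial_t\rho+\dv\big[\rho(1-\rho)\,\nabla(\eta_1*\rho)\big]=0 .
\end{equation}
This equation belongs to the classes studied in \cite{CdC} and, for $d=2$, in \cite{PR}.

\begin{proposition}\label{prop:1}
Equation \eqref{eq:ex1} satisfies \textbf{(v)}, \textbf{(A)} and \textbf{(A$_2$)}. It branches at every modulus with $\int_0^1dr/\sqrt{r\sigma(r)}<+\infty$.
\end{proposition}

In particular, some of the star shaped equilibria of \cite{PR} can start to move with no perturbation at all.

\subsection{A Group Waiting around Its Guide}

Take the guided group model of \cite[\S~3.1]{BCGM}, with one group and with the guide at rest at the origin. People are attracted by the guide and avoid crowded places:
\begin{equation}\label{eq:ex2}
\partial_t\rho+\dv\Bigg[\rho(1-\rho)\Bigg(-\frac{\eps_1\,x}{\sqrt{1+|x|^4}}-\frac{\eps_{11}\nabla(\eta_\kappa*\rho)}{\sqrt{1+|\nabla(\eta_\kappa*\rho)|^2}}\Bigg)\Bigg]=0 .
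\end{equation}

\begin{proposition}\label{prop:2}
Let $\eps_1,\eps_{11}>0$. Equation \eqref{eq:ex2} satisfies \textbf{(v)}, \textbf{(A)} and \textbf{(A$_2$)}. If $\kappa$ is small enough, it branches at every modulus with $\int_0^1dr/\sqrt{r\sigma(r)}<+\infty$.
\end{proposition}

\subsection{A Crowd That Reacts to Motion}

Let $\bar\eta\in\Ck\infty_c(\R^d;\R^+)$ be radial and equal to $1$ on $2\Omega$. We add to \eqref{eq:ex1} a drift along $e_1$, proportional to the amount of people who are free to move:
\begin{equation}\label{eq:ex3}
\partial_t\rho+\dv\Big[\rho(1-\rho)\Big(\nabla(\eta_1*\rho)+\big(\bar\eta*q(\rho)\big)\,e_1\Big)\Big]=0 .
\end{equation}
The nonlocal operator here is Lipschitz from $\X$ to $\Ck2\cap\mathbf W^{2,1}$, as required in \cite{BCGM}.

\begin{proposition}\label{prop:3}
Equation \eqref{eq:ex3} satisfies \textbf{(v)} and \textbf{(A)}. It branches at every modulus with $\int_0^1dr/\sigma(r)<+\infty$.
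\end{proposition}

\section{Technical Details}\label{sec:TD}

We often use that $\sigma_f$ is nondecreasing and that $\sigma_f(Kr)\le(1+K)\sigma_f(r)$.

We begin with \eqref{eq:frozen}, where $q$ satisfies \textbf{(q)}. Let $\Lambda$ bound the Lipschitz constants of the mobilities involved, as well as the sup norms and the Lipschitz constants in $x$ of the velocities. The choices $k=0$ and $k=R$ in \eqref{eq:kr} show that a Kru\v zkov solution is a weak solution. Since $|q(u)V|\le\Lambda^2u$, it conserves mass and
\begin{equation}\label{eq:speed}
\int_{|x|>r+\Lambda^2t}u(t)\,dx\le\int_{|x|>r}u(0)\,dx .
\end{equation}

We use the following result of Kru\v zkov \cite[\S~4]{Kr}.
\begin{description}
\item[(K)] Let $q\in\Ck\infty_c(\R)$ vanish at $0$ and $R$, and let $V$ be smooth with bounded derivatives of all orders. Then every datum in $\Lp1(\R^d;[0,R])$ admits a Kru\v zkov solution. At each time, it is the limit in $\Lp1_{loc}$ of the solutions to $\partial_tu+\dv(q(u)V)=\epsilon\Delta u$ as $\epsilon\to0$.
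\end{description}
Every $q$ satisfying \textbf{(q)} is a uniform limit on $[0,R]$ of such functions $q_\nu$, with bounded Lipschitz constants on $[0,R]$.

\begin{lemma}\label{lem:double}
Let $u$ and $w$ be Kru\v zkov solutions with coefficients $(q,V)$ and $(\tilde q,W)$. Set
\begin{align*}
\delta(t)&=\Lip(q-\tilde q)+\nm{V(t)-W(t)}_\infty,\\
\Gamma(t,r)&=\Lip(q-\tilde q)+\sup_{|h|\le r}\nm{\T_h\dv V(t)-\dv W(t)}_\flat .
\end{align*}
Let $\Phi(z)=|z|$ or $\Phi(z)=z^+$. For $t\in[0,T]$ and $\eps>0$, put $r=e^{\Lambda^2t}\big(\eps+\Lambda\int_0^t\delta\big)$. Then
\begin{equation}\label{eq:double}
\begin{split}
&\frac1{|B_\eps|}\int_{B_\eps}\nm{\Phi(\T_hu(t)-w(t))}_1dh\\
&\qquad\le\Big(\frac r\eps\Big)^de^{Ct}\Big[\sup_{|h|\le r}\nm{\Phi(\T_hu(0)-w(0))}_1+C\int_0^t\Gamma(s,r)\,ds\Big],
\end{split}
\end{equation}
where $B_\eps=\{|h|\le\eps\}$ and $C$ depends only on $d$, $\Lambda$, $R$ and the mass of $w$.
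\end{lemma}

\begin{proof}
Let $\Phi'=\sgn$ or $\Phi'=(1+\sgn)/2$, respectively. Combining \eqref{eq:kr} with the weak formulation, we get entropy inequalities for $\Phi(u-k)$ and $\Phi(k-w)$. Take $k=w(s',y)$ in the first and $k=u(s,x)$ in the second, and add them. The terms without derivatives of the test function have the coefficient $-\Phi'(u-w)\,[q(w)\dv V-\tilde q(u)\dv W]$. We write
\[
q(w)\dv V-\tilde q(u)\dv W=q(w)(\dv V-\dv W)+(q-\tilde q)(w)\dv W+\big(\tilde q(w)-\tilde q(u)\big)\dv W .
\]
Thus the coefficient is at most
\[
S=C\big(w\,|\dv V-\dv W|+w\Lip(q-\tilde q)+\Phi(u-w)\big).
\]
After this replacement, the integrand is a locally Lipschitz function of $u,w,V,W,\dv V,\dv W$. We may therefore let the test function concentrate on $s'=s$, by the continuity of translations in $\Lp1_{loc}$.

We use a test function $\psi(s,x-y)\ge0$, Lipschitz and compactly supported in $x-y$. No cutoff in $y$ is needed, because $u$ and $w$ are integrable. The flux terms are bounded by means of
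\[
\Big|\Phi'(u-w)\big[(q(u)-q(w))V(s,x)-(\tilde q(u)-\tilde q(w))W(s,y)\big]\Big|\le\Phi(u-w)\big(\Lambda^2|x-y|+\Lambda\delta(s)\big).
\]
Hence $J(s)=\iint\psi(s,x-y)\,\Phi(u(s,x)-w(s,y))\,dx\,dy$ satisfies, in distributions,
\[
J'\le\iint\Big[\partial_s\psi+\big(\Lambda^2|x-y|+\Lambda\delta\big)|\nabla\psi|\Big]\Phi(u-w)\,dx\,dy+\iint\psi\,S\,dx\,dy .
\]
Let $\varrho$ solve $\varrho'=-\Lambda^2\varrho-\Lambda\delta$ on $[0,t]$ with $\varrho(t)=\eps$, so that $\eps\le\varrho\le r$. Choose $\psi(s,z)=\zeta(|z|-\varrho(s))$, with $\zeta$ smooth and nonincreasing, equal to $1$ on $]-\infty,-\eps/2]$ and to $0$ on $\R^+$. Then the square bracket is nonpositive. Since $\int w|f|\le(R+\nm w_1)\nm f_\flat$, we obtain
\[
J'\le CJ+C|B_r|\,\Gamma(s,r).
\]
Apply Gr\"onwall's lemma, and let $\zeta$ increase to $\chi_{]-\infty,0[}$.
\end{proof}

We record three consequences. First, if $\int_0^t\delta\le C\eps$, then $r\le C\eps$, and the triangle inequality gives
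\begin{equation}\label{eq:stab}
\nm{u(t)-w(t)}_1\le\sigma_{u(t)}(\eps)+C\Big(\sigma_{u(0)}(\eps)+\nm{u(0)-w(0)}_1+\int_0^t\Gamma(s,C\eps)\,ds\Big).
\end{equation}

Second, for $|h|\le\eps$, average the inequality $\nm{\T_hf-f}_1\le\nm{\T_zf-f}_1+\nm{\T_{h-z}f-f}_1$ over $|z-h/2|\le\eps/2$. This bounds $\nm{\T_hf-f}_1$ by $2^{d+1}$ times the mean of $\nm{\T_zf-f}_1$ over $B_\eps$. So \eqref{eq:double} with $w=u$ and $(\tilde q,W)=(q,V)$ yields
\begin{equation}\label{eq:mod}
\sigma_{u(t)}(\eps)\le C\Big(\sigma_{u(0)}(\eps)+\int_0^t\sup_{|h|\le C\eps}\nm{\T_h\dv V(s)-\dv V(s)}_\flat ds\Big).
\end{equation}

Third, call $V$ \emph{regular} if $\nm{\T_h\dv V(t)-\dv V(t)}_\flat\to0$ as $h\to0$, uniformly in $t$. For regular $V$, we can let $\eps\to0$ in \eqref{eq:double} with $\Phi(z)=z^+$. Thus \eqref{eq:frozen} obeys the comparison principle, and its solution is unique.

\begin{lemma}\label{lem:comp}
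Let $u_\nu$ be Kru\v zkov solutions on $[0,T]$ with coefficients $(q_\nu,V_\nu)$ and a common $\Lambda$. Assume that $u_\nu(0)$ converges in $\Lp1$ and that $\sup_{\nu,t}\sigma_{u_\nu(t)}(r)\to0$ as $r\to0$. Then a subsequence converges in $\Ck0([0,T];\Lp1)$. If moreover $q_\nu\to q$ uniformly, and $V_\nu\to V$ and $\dv V_\nu\to\dv V$ in $\Lp1_{loc}$, then the limit is a Kru\v zkov solution for $(q,V)$.
\end{lemma}

\begin{proof}
By \eqref{eq:speed} and the Riesz--Kolmogorov theorem, the functions $u_\nu(t)$ lie in a compact subset of $\Lp1$. Mollifying the equation in $x$ at scale $r$, we get
\[
\nm{u_\nu(t)-u_\nu(s)}_1\le\sigma_{u_\nu(t)}(r)+\sigma_{u_\nu(s)}(r)+C|t-s|/r .
\]
So Ascoli's theorem applies. Let $u$ be the limit. Inequality \eqref{eq:kr} passes to the limit for $k=0$, for $k=R$, and whenever $\{u=k\}$ is negligible. Each of the countably many remaining values of $k$ is reached by averaging the limits of \eqref{eq:kr} from above and from below.
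\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We fix $T$ and proceed in several steps.

\smallskip\noindent\textbf{Estimates on the velocity.} Masses are conserved. By \textbf{(F)} and \textbf{(B)}, $p$ is therefore bounded on $[0,T]$, and $|\dot p|\le C\,C_F(t)$. Put $V=v^i(t,\cdot,\A^i(\rho),p)$ and $\tilde V=\tilde v^i(t,\cdot,\A^i(\tilde\rho),\tilde p)$. The chain rule gives
\[
\dv V=\nabla_x\cdot v^i+\sum_{j,l}\partial_{A_l}v^i_j\ \partial_{x_j}\A^i_l(\rho).
\]
Hence \textbf{(v)} and \textbf{(A)} yield $\nm V_{\Wi}\le C$ and
\begin{align}
\|V-\tilde V\|_\infty&\le C\big(\nm{\A^i(\rho)-\A^i(\tilde\rho)}_\infty+|p-\tilde p|+\nm{v-\tilde v}_{\Wi}\big),\label{eq:V1}\\
\|\T_h\dv V-\dv\tilde V\|_\flat&\le C\big(\sigma_\rho(|h|)+\nm{\rho-\tilde\rho}_1+|p-\tilde p|+\nm{v-\tilde v}_{\Wi}\big).\label{eq:V2}
\end{align}

\smallskip\noindent\textbf{Propagation of the modulus.} For any solution, \eqref{eq:mod} and \eqref{eq:V2} give
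\[
\sigma_{\rho(t)}(\eps)\le C\sigma_{\rho_o}(\eps)+C\int_0^t\sigma_{\rho(s)}(\eps)\,ds .
\]
Thus $\sigma_{\rho(t)}\le C\sigma_{\rho_o}$. In particular, the velocities of any solution are regular.

\smallskip\noindent\textbf{Existence and compactness.} Let $\vartheta_\nu(t,x)\ge0$ be a mollifier supported in $[1/\nu,2/\nu]\times B_{1/\nu}$. Define $(\rho_\nu,p_\nu)$, with datum $(\rho_o,p_o)$, as follows. The component $\rho^i_\nu$ solves \eqref{eq:frozen} with mobility $q^i_\nu$ and velocity
\[
V^i_\nu=\vartheta_\nu*\big[\chi_{\{t>0\}}\,v^i(t,x,\A^i(\rho_\nu),p_\nu)\big],
\]
and $\dot p_\nu=F(t,p_\nu,\B(\rho_\nu)(p_\nu))$. Because of the delay, \textbf{(K)} and the Carath\'eodory theory construct this pair on successive intervals of length $1/\nu$.

The norm $\nm\cdot_\flat$ is translation invariant, so it does not increase under mollification. The previous step therefore applies to $\sup_{s\le t}\sigma_{\rho_\nu(s)}(\eps)$, and gives $\sigma_{\rho_\nu(t)}\le C\sigma_{\rho_o}$. By Lemma~\ref{lem:comp}, Ascoli's theorem for $p_\nu$ and a diagonal argument, a subsequence converges locally uniformly in time to some $(\rho,p)$. By \eqref{eq:V1} and \eqref{eq:V2}, the velocities and their divergences converge in $\Lp1_{loc}$ to those associated with $(\rho,p)$. The ODE passes to the limit by \textbf{(F)} and \textbf{(B)}. Hence $(\rho,p)$ solves \eqref{eq:1}.

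A convergent sequence in $\Lp1$ has a common modulus of continuity. So the same argument applies to solutions with convergent data, and 1.\ is proved.

\smallskip\noindent\textbf{Stability for $\alpha=1$.} Write $\sigma=\sigma_{\rho_o}$ and
\[
D(t)=\nm{\rho(t)-\tilde\rho(t)}_1,\qquad Y(t)=\gamma+\int_0^tD(s)\,ds .
\]
By \textbf{(F)}, \textbf{(B)} and Gr\"onwall's lemma,
\begin{equation}\label{eq:p}
|p(t)-\tilde p(t)|\le|p_o-\tilde p_o|+C\int_0^t\big(\gamma+D(s)\big)\,ds\le CY(t).
\end{equation}
We apply Lemma~\ref{lem:double} to $u=\rho^i$ and $w=\tilde\rho^i$. By \eqref{eq:V1} and \eqref{eq:V2},
\[
\delta\le C(D+Y),\qquad\Gamma(s,r)\le C\big(\sigma(r)+D(s)+Y(s)\big).
\]
Summing \eqref{eq:stab} over $i$, we find
\begin{equation}\label{eq:D}
D(t)\le C\big(\sigma(\eps)+Y(t)\big)\qquad\text{whenever }\int_0^t\delta\le C\eps\text{ for each }i .
\end{equation}
The choice $\eps=Y(t)$ is allowed, and gives $Y'=D\le C\sigma(Y)$. As $Y(0)=\gamma$, it follows that $Y\le y_\gamma$ on $[0,T]$. Note that $y_\gamma$ is finite, since $\sigma(r)\le r+2\nm{\rho_o}_1$. With \eqref{eq:p}, this proves 3.\ for $\alpha=1$.

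\smallskip\noindent\textbf{Stability for $\alpha=2$.} The weak formulation gives
\[
\nm{\rho(t)-\tilde\rho(t)}_*\le\gamma+\sum_i\int_0^t\|q^i(\rho^i)V^i-\tilde q^i(\tilde\rho^i)\tilde V^i\|_1\,ds\le CY(t).
\]
By \textbf{(A$_2$)} and \eqref{eq:V1}, the bound on $\delta$ improves to $\delta\le CY$. We may thus take $\eps=Z(t)=\gamma+\int_0^tY$ in \eqref{eq:D}, so that
\[
Z'=Y,\qquad Y'=D\le C\big(\sigma(Z)+Y\big).
\]
Then $(Y^2)'\le C\sigma(Z)Z'+CY^2$, whence
\[
Y^2\le C\Big(\gamma^2+\int_\gamma^Z\sigma(r)\,dr\Big)\le CZ\sigma(Z).
\]
So $Z'\le C\sigma^{[2]}(Z)$ and $Z\le y_\gamma$. Moreover $Y\le C\sigma(Z)$, and therefore $D+|p-\tilde p|\le C\sigma(Z)$. This proves 3.\ for $\alpha=2$.

\smallskip\noindent\textbf{Uniqueness and the domain.} If $\rho_o\in\D_\alpha$, letting $\gamma\to0$ in 3.\ gives uniqueness. The invariance of $\D_\alpha$ follows from 1. The assumptions are preserved by forward time shifts, so we obtain a process.

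For fixed $r$, the map $\rho\mapsto\sigma_\rho(r)$ is continuous on $\X$. By Fatou's lemma, $\rho\mapsto\int_0^1dr/\sigma_\rho^{[\alpha]}(r)$ is lower semicontinuous. The set $\D_\alpha$ where it is infinite is thus a $G_\delta$. It is dense because it contains $\X\cap\BV$.

\smallskip\noindent\textbf{Data in $\BV$.} Now $\sigma(r)\le Cr$, so 3.\ gives $D\le C\gamma$. Hence $\delta\le C\gamma$ and $\Gamma(s,r)\le C(r+\gamma)$. For $t>0$, use \eqref{eq:double} with $\eps=\gamma\sqrt t$. Then $r/\eps\le1+C\sqrt t$, and
\[
D(t)\le C\eps+(1+C\sqrt t)\big(D(0)+C\eps+Ct\gamma\big)\le D(0)+C\sqrt t\,\gamma .
\]
The bound on $p$ follows from \eqref{eq:p}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:1d}}]
Let $u$ and $w$ solve \eqref{eq:frozen} with the same $q$ and with regular velocities $V$ and $W$. We claim that
\begin{equation}\label{eq:prim}
\nm{u(t)-w(t)}_\sharp\le\nm{u(0)-w(0)}_\sharp+\nm q_\infty\int_0^t\nm{V(s)-W(s)}_\infty ds .
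\end{equation}
Assume first that the coefficients are as in \textbf{(K)} and that the data are in $\Ck\infty_c$. Let $u^\epsilon$ and $w^\epsilon$ be the viscous solutions. The bounded function $U=\int_{-\infty}^x(u^\epsilon-w^\epsilon)$ solves
\[
\partial_tU+b\,\partial_xU-\epsilon\,\partial_x^2U=q(w^\epsilon)(W-V),\qquad b=V\int_0^1q'\big(w^\epsilon+s(u^\epsilon-w^\epsilon)\big)\,ds .
\]
Since $b$ is bounded, the maximum principle gives \eqref{eq:prim} for $u^\epsilon$ and $w^\epsilon$. These functions are nonnegative and have the same masses as their limits. Their convergence in $\Lp1_{loc}$ thus holds in $\Lp1$, and \eqref{eq:prim} follows.

In the general case, approximate $q$ and the data, and mollify $V$ and $W$ after extending them by $0$ in time. By \eqref{eq:mod}, Lemma~\ref{lem:comp} and uniqueness for \eqref{eq:frozen}, the approximate solutions converge to $u$ and $w$. This proves the claim.

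For two solutions to \eqref{eq:1}, set $H=\nm{\rho-\tilde\rho}_\sharp+|p-\tilde p|$. By \eqref{eq:prim}, \eqref{eq:V1} and the ODE, $H(t)\le H(0)+C\int_0^tH$. This gives the stated estimate and uniqueness. Existence and continuity in $\Lp1$ then follow from 1.\ in Theorem~\ref{thm:main}.
\end{proof}

The three examples have a common structure, isolated in the next lemma. Let $I=[2^d,7\cdot2^{d-1}]$, and call a function \emph{even} if it is even in each of $x_2,\dots,x_d$.

\begin{lemma}\label{lem:branch}
Let $d\ge2$, $\alpha\in\{1,2\}$ and $q(\rho)=\rho(1-\rho)$. Consider an autonomous equation $\partial_t\rho+\dv(q(\rho)V[\rho])=0$ of the form \eqref{eq:1}. Assume that it satisfies \textbf{(v)} and \textbf{(A)}, and that it is invariant under the reflections $x_j\mapsto-x_j$, $j\ge2$. Set
\[
\mu=\int\rho\,dx,\qquad a=\int x_1\rho\,dx+(2-\alpha)\int q(\rho)\,dx .
\]
Assume that there are smooth functions $f>0$ and $g\ne0$ on $\overline\Omega\times[-1,1]\times I$ such that
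\begin{equation}\label{eq:form}
V[\rho](x)=a\,g(x,a,\mu)\,e_1-f(x,a,\mu)\,x\qquad\text{for }x\in\Omega,
\end{equation}
whenever $\rho$ is even and supported in $\Omega$, $|a|\le1$ and $\mu\in I$. Then the equation branches at every modulus $\sigma$ with $\int_0^1dr/\sigma^{[\alpha]}(r)<+\infty$.
\end{lemma}

\begin{proof}
Here the positive constants $c$ and $C$ may depend on $\sigma$, $f$ and $g$, but never on the index $\nu$. We always take $T\le1$.

\smallskip\noindent\textbf{A better modulus.} Define $\omega(r)=\inf_{K\ge1}K^{-1/2}\sigma(Kr)$. This is a modulus, $\omega\le\sigma$, and
\begin{equation}\label{eq:growth}
\omega(Kr)\ge\sqrt K\,\omega(r)\qquad\text{for }K\ge1 .
\end{equation}
Since $\omega(r)\ge\inf_{k\ge0}2^{-(k+1)/2}\sigma(2^kr)$ and $\sigma^{[\alpha]}(s)\ge s$, we have
\[
\int_0^1\frac{dr}{\omega^{[\alpha]}(r)}\le\sqrt2\sum_{k\ge0}2^{-k/(2\alpha)}\int_0^{2^k}\frac{ds}{\sigma^{[\alpha]}(s)}\le C\sum_{k\ge0}2^{-k/(2\alpha)}(1+k)<+\infty .
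\]
In particular, the nonincreasing function $\omega(r)/r$ tends to $+\infty$ as $r\to0$.

For $j\ge1$, let $\lambda_j=\max\{r\in\,]0,1]:\omega(r)/r\ge j\}$. For $r\in\,]0,1]$, we have $\lambda_j\ge r$ exactly when $j\le\omega(r)/r$. By \eqref{eq:growth},
\begin{equation}\label{eq:sum}
\sum_j\min\{\lambda_j,r\}\le\int_0^r\frac{\omega(s)}s\,ds\le2\omega(r).
\end{equation}
Thus $\sum_j\lambda_j<+\infty$. Fix $j_o$ with $\sum_{j\ge j_o}\lambda_j<1/18$. There is $r_o>0$ such that
\begin{equation}\label{eq:count}
\mathcal N(r):=\#\{j\ge j_o:\lambda_j\ge r\}\ge\frac{\omega(r)}{2r}\qquad\text{for }0<r\le r_o .
\end{equation}

\smallskip\noindent\textbf{The set $E$.} Choose disjoint intervals in $[1/6,1/3]$ of lengths $3\lambda_j$, $j\ge j_o$, and let $I_j$ be their closed middle thirds. Put $Q=[-1,1]^{d-1}$ and $\theta(x)=|x_2|/|x_1|$. Define a core, a box and the spikes by
\[
P_b=[-1,b]\times Q,\qquad H_b=[-3,b]\times Q,\qquad S_j=\{x\in[-3,-1]\times Q:\theta(x)\in I_j\}.
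\]
For $b\in[1,4]$ and $J\le\infty$, let $E(b,J)=P_b\cup\bigcup_{j_o\le j\le J}S_j$. This set is even and star shaped with respect to $0$. It lies in $H_b\subset\{|x|\le d+3\}$, and its measure belongs to $I$. If $J<\infty$, it has finite perimeter.

Each $S_j$ is the union of two convex subsets of $H_4$, of measure at most $C\lambda_j$. Hence $\nm{\T_h\chi_{S_j}-\chi_{S_j}}_1\le C\min\{\lambda_j,|h|\}$, and \eqref{eq:sum} gives
\begin{equation}\label{eq:modE}
\sigma_{\chi_{E(b,J)}}\le C\omega\qquad\text{uniformly in }b\text{ and }J .
\end{equation}
The integral of $x_1$ over $P_b$ is $2^{d-2}(b^2-1)$. Its integral over the spikes lies in $[-2^{d+1},0]$. So there is $b_J\in[1,3]$ such that $x_1$ has zero integral over $E(b_J,J)$, and $b_J\to b_\infty$ as $J\to\infty$. We set $E=E(b_\infty,\infty)$.

\smallskip\noindent\textbf{Stationary solutions.} For $u=\chi_S$, with $S$ bounded, inequality \eqref{eq:kr} is trivial if $k\in\{0,1\}$. For the other values of $k$, it holds as soon as
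\begin{equation}\label{eq:stat}
\int_S\dv(\varphi V)\,dx\le0\qquad\text{for all }\varphi\ge0\text{ and all }t .
\end{equation}
Let $S\Subset\Omega$ be star shaped with respect to $0$, and let $V=-f\,x$ in $\Omega$. Then \eqref{eq:stat} holds, because $\int_S\dv(\varphi f x)$ is the derivative at $s=1$ of the nondecreasing map $s\mapsto\int_{sS}\varphi f$. By \eqref{eq:form} with $a=0$, each $\chi_{E(b_J,J)}$ is therefore a stationary solution to the nonlocal equation. This includes $\chi_E$, which is the limit of the others as $J\to\infty$.

\smallskip\noindent\textbf{Perturbed solutions.} Choose finite $J_\nu\to\infty$ such that $\lambda_j\le\nu^{-2}$ for $j>J_\nu$. Put $\beta_\nu=b_\infty+1/\nu$ and $E_\nu=E(\beta_\nu,J_\nu)$. Let $\rho_\nu$ be the solution with the $\BV$ datum $\chi_{E_\nu}$. It is unique by Theorem~\ref{thm:main}, and hence even. Along a subsequence, $\rho_\nu$ converges to a solution $\rho$ with datum $\chi_E$. Let $\mu_\nu$ and $a_\nu(t)$ be the values of $\mu$ and $a$ for $\rho_\nu(t)$.

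Fix $a_*\in\,]0,1]$ with $a_*\max|g|\le\frac12\min f$. By \eqref{eq:speed}, for $T$ small, $\rho_\nu(t)$ is supported in $\{|x|\le d+4\}$ for all $t\le T$. The value of $a$ for $\chi_E$ is $0$, and $\rho_\nu\to\rho$ uniformly in time. So, for $T$ small and $\nu$ large, $|a_\nu|\le a_*$ on $[0,T]$, and \eqref{eq:form} applies.

Inequality \eqref{eq:kr} depends on $V$ only in a neighborhood of the support of $u$. We may therefore multiply the fields in \eqref{eq:form} by a fixed cutoff in $\Ck\infty_c(\Omega)$, equal to $1$ near $\{|x|\le d+4\}$. Call $V_\nu$ the resulting velocity of $\rho_\nu$. It is regular.

By the choice of $a_*$, $V_\nu$ points inward on all faces of $P_{\beta_\nu}$ and of $H_{\beta_\nu}$. Both sets thus satisfy \eqref{eq:stat}, and the comparison principle gives
\[
\chi_{P_{\beta_\nu}}\le\rho_\nu(t)\le\chi_{H_{\beta_\nu}} .
\]
Hence $q(\rho_\nu)$ vanishes outside $[-3,-1]\times Q$, where $V_\nu\cdot e_1\ge\frac12\min f$. The moment $m_\nu(t)=\int x_1\rho_\nu(t)\,dx$ then satisfies
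\begin{equation}\label{eq:moment}
m_\nu'=\int q(\rho_\nu)\,V_\nu\cdot e_1\,dx\ge c\int q(\rho_\nu)\,dx\ge0 .
\end{equation}
Lengthening the core and removing spikes both increase the moment, and $m_\nu(0)\ge1/\nu$. Therefore $a_\nu\ge1/\nu$, and
\[
\tau_\nu(t):=\int_0^ta_\nu(s)\,ds\in[t/\nu,\,t].
\]

\smallskip\noindent\textbf{An upper bound.} The function $\chi_{E_\nu}$ is a stationary Kru\v zkov solution for the cut off field $-f(x,0,\mu_\nu)\,x$. Compare it with $\rho_\nu$ by Lemma~\ref{lem:double}. Here $\delta\le Ca_\nu$ and $\Gamma(s,r)\le C(r+a_\nu(s))$. So \eqref{eq:stab} with $\eps=\tau_\nu(t)$, together with \eqref{eq:modE}, gives
\begin{equation}\label{eq:upper}
\nm{\rho_\nu(t)-\chi_{E_\nu}}_1\le C\,\omega(\tau_\nu(t)).
\end{equation}

\smallskip\noindent\textbf{A lower bound.} We claim that, after reducing $T$,
\begin{equation}\label{eq:lower}
\int q(\rho_\nu(t))\,dx\ge c\,\omega(\tau_\nu(t))\qquad\text{for }1/\nu<t\le T .
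\end{equation}
Fix such a $t$. Write $\tau=\tau_\nu(t)$ and $h=K\tau$, where $K\ge1$ is chosen below. Since $h>\nu^{-2}$, all the $\mathcal N(h)$ spikes with $\lambda_j\ge h$ are present in $E_\nu$.

The sign of $g$ is constant. Let $\theta_j$ be the right endpoint of $I_j$ if $g>0$, and the left endpoint if $g<0$. Write $x=(x_1,x_2,x')$, and fix a nonzero $\zeta\in\Ck1_c(]-3,-1[\,\times\,]-1,1[^{d-2};[0,1])$. Define
\[
\varphi(x)=\zeta(x_1,x')\sum_{j\ge j_o:\ \lambda_j\ge h}\Big(1-\frac{|\theta(x)-\theta_j|}h\Big)^+\quad\text{if }x_2>0,\qquad\varphi(x)=0\quad\text{otherwise}.
\]
The summands do not overlap, so $0\le\varphi\le1$. Moreover, $\varphi$ is Lipschitz with compact support. On this support $x\cdot\nabla\theta=0$, and so
\[
V_\nu\cdot\nabla\theta=\frac{a_\nu\,g\,\theta}{|x_1|},\qquad|V_\nu\cdot\nabla\varphi|+|\dv(\varphi V_\nu)|\le C\Big(1+\frac{a_\nu}h\Big).
\]
On $\partial E_\nu$, the function $\varphi$ vanishes except on the faces $\{\theta=\theta_j,\ x_2>0\}$ with $\lambda_j\ge h$. There $\varphi=\zeta$, and the outer normal is $\sgn(g)\nabla\theta/|\nabla\theta|$. Parametrize each face by $(x_1,x')$, and note that $\partial_{x_2}\theta=1/|x_1|$. The flux of $\varphi V_\nu$ through the face is then $a_\nu\theta_j\int|g|\,\zeta\,dx_1\,dx'$. Hence
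\begin{equation}\label{eq:flux}
\int_{E_\nu}\dv(\varphi V_\nu)\,dx\ge c\,a_\nu\,\mathcal N(h).
\end{equation}

Now use \eqref{eq:kr} on $[0,t]$ with $k=1/2$ and the test function $\varphi$. Set $\xi=\sgn(\rho_\nu-\frac12)$. We have $\frac12-|u-\frac12|\le2q(u)$ on $[0,1]$, and the left side vanishes for $u=\chi_{E_\nu}$. Thus
\[
2\int q(\rho_\nu(t))\,dx\ge\int_0^t\!\!\int\Big[\tfrac14\,\xi\,\dv(\varphi V_\nu)-\xi\,q(\rho_\nu)\,V_\nu\cdot\nabla\varphi\Big]dx\,ds .
\]
Pointwise, $|\xi-(2\chi_{E_\nu}-1)|\le4|\rho_\nu-\chi_{E_\nu}|$ and $q(\rho_\nu)\le|\rho_\nu-\chi_{E_\nu}|$. Also, $\int\dv(\varphi V_\nu)\,dx=0$. By \eqref{eq:flux}, \eqref{eq:upper} and the monotonicity of $\tau_\nu$,
\[
\int q(\rho_\nu(t))\,dx\ge c_1\tau\,\mathcal N(h)-C_1\Big(t+\frac\tau h\Big)\omega(\tau),
\]
where $c_1$ and $C_1$ do not depend on $K$, $t$ or $\nu$. If $KT\le r_o$, then \eqref{eq:count} and \eqref{eq:growth} give $\tau\mathcal N(h)\ge\omega(\tau)/(2\sqrt K)$. Therefore
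\[
\int q(\rho_\nu(t))\,dx\ge\Big(\frac{c_1}{2\sqrt K}-\frac{C_1}K-C_1T\Big)\omega(\tau).
\]
Choosing first $K$ large and then $T$ small proves \eqref{eq:lower}.

\smallskip\noindent\textbf{Conclusion.} For $t\in\,]1/\nu,T]$, let $y(t)=\tau_\nu(t)-\tau_\nu(1/\nu)$. Then $y>0$ and $y'=a_\nu>0$.

If $\alpha=1$, then $y'\ge\int q(\rho_\nu)\ge c\,\omega(y)$ by \eqref{eq:lower}. If $\alpha=2$, then $y''=m_\nu'\ge c\,\omega(y)$ by \eqref{eq:moment} and \eqref{eq:lower}. Multiplying by $y'$ and using the concavity of $\omega$, we get
\[
(y')^2\ge2c\int_0^y\omega(r)\,dr\ge c\,y\,\omega(y).
\]
In both cases $y'\ge c\,\omega^{[\alpha]}(y)$, so that
\[
\int_0^{\tau_\nu(t)}\frac{dr}{\omega^{[\alpha]}(r)}\ge c\Big(t-\frac1\nu\Big).
\]
The integral converges at $0$. Hence $\liminf_\nu\tau_\nu(t)>0$ for each $t\in\,]0,T]$. Letting $\nu\to\infty$ in \eqref{eq:lower}, we find $\int q(\rho(t))\,dx>0$. Since $q(\chi_E)=0$, this shows that $\rho(t)\ne\chi_E$ for $t\in\,]0,T]$. Finally, $\sigma_{\chi_E}\le C\sigma$ by \eqref{eq:modE}.
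\end{proof}

\begin{proof}[\textbf{Proof of Propositions~\ref{prop:1}, \ref{prop:2} and~\ref{prop:3}}]
For \eqref{eq:ex1}, take $v=A$ and $\A(\rho)=\nabla\eta_1*\rho$. For \eqref{eq:ex2}, take $\A(\rho)=\nabla\eta_\kappa*\rho$ and
\[
v(x,A)=-\frac{\eps_1x}{\sqrt{1+|x|^4}}-\frac{\eps_{11}A}{\sqrt{1+|A|^2}} .
\]
For \eqref{eq:ex3}, take $v=A$ and $\A(\rho)=\nabla\eta_1*\rho+(\bar\eta*q(\rho))e_1$. Condition \textbf{(v)} is clear in each case. Condition \textbf{(A)}, and \textbf{(A$_2$)} in the first two cases, follow from the convolution bounds in Section~\ref{sec:AR} and the Lipschitz continuity of $q$. The kernels $\eta_\kappa$ and $\bar\eta$ are radial, so the equations are invariant under the required reflections.

By \eqref{eq:quad}, the representation \eqref{eq:form} holds with $g=1$ and $f=\mu$ for \eqref{eq:ex1}, where $\alpha=2$, and for \eqref{eq:ex3}, where $\alpha=1$. For \eqref{eq:ex2} it holds with $\alpha=2$ and
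\[
g=-\frac{\kappa\,\eps_{11}}{\sqrt{1+\kappa^2|a\,e_1-\mu x|^2}},\qquad f=\frac{\eps_1}{\sqrt{1+|x|^4}}+\mu g .
\]
Here $f>0$ on $\overline\Omega\times[-1,1]\times I$ if $\kappa$ is small. Lemma~\ref{lem:branch} applies in all three cases. This also proves Theorem~\ref{thm:sharp}.
\end{proof}

\end{document}
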